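# Primes and almost-primes in all residue classes to almost all moduli

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Sharpening the inequality of Brun and Titchmarsh, J. H. van Lint and H.-E. Richert [15] proved that if $q=x^{\theta}$ with $\theta<1$ fixed, then

$$
\max_{(a,q)=1}\pi(x;q,a)\le (C(\theta)+o(1))\frac{x}{\varphi(q)\log x}\tag{1.1}
$$

with $C(\theta)=2/(1-\theta)$. (As usual $\pi(x;q,a)$ counts the primes $p\le x$ with $p\equiv a \pmod q$, and a $P_2$ is an integer with at most two prime factors.) We are concerned with the range $\theta\ge \frac12$, where even the Generalized Riemann Hypothesis gives no asymptotic formula.

H. Iwaniec [12] obtained $C(\theta)=8/(6-7\theta)$ for $\frac12\le\theta\le\frac23$. P. Xi and J. Zheng [19] lowered this by up to about two per cent for prime moduli when $\theta<\frac47$, and they also have improvements for smooth moduli. For larger $\theta$, Friedlander and Iwaniec [6] made a slight reduction in the numerator of $2/(1-\theta)$, and Bourgain and Garaev [3] replaced it by $2-c(1-\theta)^2$ when $\theta$ is near $1$.

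The same sieve estimates govern the least $P_2$ in a reduced class modulo $q$. Heath-Brown [8] showed that it is $\ll q^{1.965}$. Iwaniec [12] brought the exponent down to $1.845$, and Li, Zhang and Cai [14] to $1.8345$. Every refinement known to us remains above $1.8$.

For $\theta<\frac12$ the Bombieri–Vinogradov theorem handles both problems for all $a$ at once, provided we discard a few moduli. It is natural to ask whether discarding a few moduli also helps when $\theta\ge\frac12$. If $a$ is fixed then it helps a great deal, as Hooley [9], Fouvry [4], Baker and Harman [1] and others have shown, but their exceptional sets depend on $a$. Maynard [16] allows all $a$, for $\theta$ slightly above $\frac12$ and moduli with factors of prescribed sizes. We obtain an improvement for all $a$ and for every $\theta$ in $[\frac12,1)$, with no condition on how $q$ factors.

To state it, define

$$
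\ell(\theta):=\frac1{k-1}\Big(k(1-\theta)-\frac1{2k}\Big)\qquad\text{for }\ 1-\frac1k\le\theta\le1-\frac1{k+1},\quad k=2,3,\dots.
$$

This function is continuous and piecewise linear, with slopes between $-2$ and $-1$.

**Theorem 1.** *For each $\epsilon>0$ there is a $\delta>0$ with the following property. Let $x$ be large and $Q=x^\theta$, where $\frac12\le\theta\le1-\epsilon$. Then all but $O(Q^{1-\delta})$ of the integers $q\in(Q,2Q]$ satisfy*

$$
\max_{(a,q)=1}\pi(x;q,a)\le\Big(\frac2{\ell(\theta)}+\epsilon\Big)\frac{x}{\varphi(q)\log x}.
$$

For $\frac12\le\theta\le\frac23$ the constant is $8/(7-8\theta)$. At $\theta=\frac12,\frac23,\frac34$ it equals $\frac83,\frac{24}5,\frac{48}7$, where [12] and [15] give $\frac{16}5,6,8$. In general $\ell(\theta)\ge(1-\theta)+\frac12(1-\theta)^2$, so the reduction in the numerator of $2/(1-\theta)$ is of first order in $1-\theta$.

With a weighted sieve we also find small almost-primes.

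**Theorem 2.** *There is a $\delta>0$ such that, for all but $O(Q^{1-\delta})$ of the integers $q\le Q$, every reduced class modulo $q$ contains a $P_2$ not exceeding $q^{12/7}$. Indeed each such class contains $\gg q^{12/7}/(\varphi(q)\log q)$ of them.*

Here $\frac{12}7=1.714\ldots$. The exceptional sets save a power of $Q$, so both theorems hold for almost all *prime* moduli. We are not able to remove the exceptional sets. In section 7 we apply Theorem 1 to a problem where the residue class varies with the modulus, and obtain a result that involves no exceptional moduli.

The proofs rest on a moment bound, Theorem 4.1, for short sums of $e(ah\overline m/q)$. Following Karatsuba [13], one raises such a sum to a high power and studies sums of $k$ fractions modulo $q$. Fouvry and Shparlinski [5] and Irving [10] averaged over $q$ using the divisor bound. That estimate leaves room for one numerator $a$ per modulus with no cancellation at all. We use instead that a sum of $k$ fractions $h/m$ is a rational number with a small numerator, and appeal to M. P. Young's large sieve for rationals [20].

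## 2. Preliminaries

We write $e(t)=e^{2\pi it}$, and $\overline m$ for the inverse of $m$ modulo the denominator in question. A star on a sum restricts it to reduced residues. Implied constants may depend on $\epsilon$, $k$ and the weight $w$ introduced below.

The first lemma is Theorem 1.2 of Young [20], summed over dyadic ranges.

**Lemma 2.1.** *Let $Q,X\ge1$, and let $b(u,v)$ be complex numbers supported on coprime positive integers with $uv\le X$. Then*

$$
\sum_{q\le Q}\ \sum_{a \bmod q}^{*}\Big|\sum_{(uv,q)=1}b(u,v)e\Big(\frac{au\overline v}q\Big)\Big|^2\ll(Q^2+X)^{1+\epsilon}\sum_{u,v}|b(u,v)|^2.
$$

We need to allow numerators that share a factor with $q$.

**Lemma 2.2.** *Lemma 2.1 remains true with the condition $(uv,q)=1$ replaced by $(v,q)=1$.*

*Proof.* Split the inner sum according to $d=(u,q)$, and write $q=dr$ and $u=du'$. Since $(v,d)=1$, the conditions become $(u'v,r)=1$, and the exponential becomes $e(au'\overline v/r)$. Each reduced class modulo $r$ lifts to at most $d$ reduced classes modulo $q$. By Cauchy's inequality over $d\mid q$, and then Lemma 2.1, the quantity to be bounded is

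$$
\ll (QX)^{\epsilon}\sum_{d\le \min(Q,X)}d\Big(\frac{Q^2}{d^2}+\frac Xd\Big)\sum_{\substack{u,v\\ d\mid u}}|b(u,v)|^2.
$$

Each $u$ has $O(X^\epsilon)$ divisors, and the lemma follows. $\square$

Next we set up the sieve. Let $w\ge0$ be a fixed smooth function of compact support, and put $\widehat w(\xi)=\int w(t)e(-t\xi)\,dt$. For $(ad,q)=1$, Poisson summation gives

$$
\begin{aligned}
r(d;q,a)&:=\sum_{\substack{n\equiv a \ (\mathrm{mod}\ q)\\ d\mid n}}w\Big(\frac nx\Big)-\widehat w(0)\frac x{qd}\\
&\phantom{:}=\frac x{qd}\sum_{h\ne0}\widehat w\Big(\frac{hx}{qd}\Big)e\Big(\frac{ah\overline d}q\Big).
\end{aligned}\tag{2.1}
$$

Let $j$ be either $1$, or a prime $\ge z$ that does not divide $q$. Denote by $S_j(z)$ the sum of $w(n/x)$ over those $n\equiv a\pmod q$ which are multiples of $j$ and have no prime factor below $z$.

Let $F$ and $f$ be the functions of the linear sieve. Thus $F(s)=2e^\gamma/s$ for $2\le s\le3$, and $f(s)=2e^\gamma\log(s-1)/s$ for $2\le s\le4$. The next lemma is Iwaniec's linear sieve with bilinear remainder ([11], Theorem 1; see also Chapter 12 of [7]), with the main term evaluated by Mertens' theorem.

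**Lemma 2.3.** *Fix $\eta>0$, let $x$ be large, and let $q\le x$. Suppose that $M,N\ge x^\eta$, that $D=MN\le x$, and that $x^\eta\le z\le\sqrt D$. Put $s=\log D/\log z$. Then*

$$
\begin{aligned}
S_j(z)&\le \frac{e^{-\gamma}\widehat w(0)x}{j\varphi(q)\log z}(F(s)+\eta)+R_j^+,\\
S_j(z)&\ge\frac{e^{-\gamma}\widehat w(0)x}{j\varphi(q)\log z}(f(s)-\eta)+R_j^-,
\end{aligned}
$$

*where each of $R_j^\pm$ is a sum of $O_\eta(1)$ expressions of the form*

$$
\sum_{\substack{m\le M,\ n\le N\\ (mn,q)=1}}\alpha_m\beta_n\,r(jmn;q,a).
$$

*The coefficients satisfy $|\alpha_m|,|\beta_n|\le1$, and do not depend on $q$, $a$ or $j$.*

## 3. Counting equal sums of fractions

A sharper form of the following lemma is due to Bloom and Maynard [2]. The version that we need has a short proof.

**Lemma 3.1.** *Let $k\ge1$ and $1\le H\le M$. The number of solutions of*

$$
\frac{h_1}{m_1}+\dots+\frac{h_k}{m_k}=\frac{h_{k+1}}{m_{k+1}}+\dots+\frac{h_{2k}}{m_{2k}}\tag{3.1}
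$$

*in positive integers $h_i\le H$, $m_i\le M$ with $(h_i,m_i)=1$ is $\ll (HM)^kM^\epsilon$.*

*Proof.* We may suppose that $M\ge2$. Write $H=M^\sigma$, so that $0\le\sigma\le1$. Fix the $m_i$, and put

$$
L_0=1,\qquad L_i=\operatorname{lcm}(m_1,\dots,m_i),\qquad t_i=L_i/L_{i-1},\qquad L=L_{2k}.
$$

Choose the numerators in the order $h_{2k},h_{2k-1},\dots,h_1$. Once $h_{i+1},\dots,h_{2k}$ are known, (3.1) determines $h_i/m_i$ modulo $L_{i-1}^{-1}\mathbb Z$. Hence it determines $h_i$ modulo $m_i/(m_i,L_{i-1})=t_i$. As $t_i\le M$, the number of choices for $h_i$ is at most $1+H/t_i\le2Ht_i^{-\sigma}$. There are therefore at most $(2H)^{2k}L^{-\sigma}$ solutions with the given denominators.

The fractions are reduced, so in any solution each prime power exactly dividing $L$ divides at least two of the $m_i$. Thus $L^2\mid m_1\cdots m_{2k}$, and $L\le M^k$. A given $L$ arises from at most $\tau(L)^{2k}$ choices of denominators, where $\tau$ is the divisor function. The total is

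$$
\ll H^{2k}\sum_{L\le M^k}\frac{\tau(L)^{2k}}{L^\sigma}\ll H^{2k}M^{k(1-\sigma)+\epsilon}=(HM)^kM^\epsilon.\qquad\square
$$

## 4. Moments of short Kloosterman sums

We now prove the moment bound, and deduce from it the level of distribution that the sieve requires.

**Theorem 4.1.** *Let $k\ge1$ and $1\le H\le M$. For complex numbers $c(h,m)$ of modulus at most $1$, put*

$$
G(a,q)=\sum_{h\le H}\ \sum_{\substack{m\le M\\ (m,q)=1}}c(h,m)e\Big(\frac{ah\overline m}q\Big).
$$

*Then for all $Q\ge1$ we have*

$$
\sum_{q\le Q}\ \sum_{a\bmod q}^{*}|G(a,q)|^{2k}\ll(QM)^\epsilon(Q^2+HM^{2k-1})(HM)^k.
$$

*Proof.* Suppose first that $c(h,m)=0$ unless $(h,m)=1$. Expand $G(a,q)^k$, and write $h_1/m_1+\dots+h_k/m_k=u/v$ in lowest terms. Then $v\le M^k$ and $u\le kHM^{k-1}$, so that

$$
uv\le kHM^{2k-1}.
$$

The condition $(m_1\cdots m_k,q)=1$ implies that $(v,q)=1$, and the exponential is then $e(au\overline v/q)$. We keep the condition on $v$ and detect the one on $m_1\cdots m_k$ by Möbius inversion. This gives

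$$
G(a,q)^k=\sum_{t\mid q}\mu(t)\sum_{(v,q)=1}b_t(u,v)e\Big(\frac{au\overline v}q\Big).
$$

Here $b_t(u,v)$ is the sum of $\prod_i c(h_i,m_i)$ over the tuples with $\sum_i h_i/m_i=u/v$ and $t\mid m_1\cdots m_k$. It does not depend on $q$.

By Cauchy's inequality over $t\mid q$, and Lemma 2.2 for each $t$, our moment is

$$
\ll(QM)^\epsilon(Q^2+HM^{2k-1})\sum_t\sum_{u,v}|b_t(u,v)|^2.
$$

The final sum is at most the number of solutions of (3.1), each counted $\tau(m_1\cdots m_k)\ll M^\epsilon$ times. Lemma 3.1 completes the proof in this case.

In general, separate the terms according to $j=(h,m)$. Then $|G|\le\sum_{j\le H}|G_j|$, where $G_j$ is a sum of the type just treated, with $H/j$ and $M/j$ in place of $H$ and $M$. By Minkowski's inequality, the $2k$-th root of the moment is

$$
\ll (QM)^\epsilon(Q^2+HM^{2k-1})^{1/(2k)}(HM)^{1/2}\sum_{j\le H}\frac1j,
$$

which suffices. $\square$

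**Proposition 4.2.** *Fix an integer $k\ge2$ and $0<\epsilon<1$. Suppose that $Q\ge x^{1/2}$ and $M,N\ge1$ satisfy*

$$
Q^{k+1}N^{k-1}\le x^{k-\epsilon}\qquad\text{and}\qquad QM^2N\le x^{1+1/k-\epsilon}.\tag{4.1}
$$

*Then for any $|\alpha_m|,|\beta_n|\le1$ we have*

$$
\sum_{Q<q\le2Q}\ \max_{(a,q)=1}\Big|\sum_{\substack{m\le M,\ n\le N\\ (mn,q)=1}}\alpha_m\beta_n\,r(mn;q,a)\Big|\ll x^{1-\epsilon/(3k)}.
$$

*Proof.* The conditions (4.1) persist when $M$ and $N$ are decreased. At the cost of a factor $\log^2x$, we may therefore assume that $M/2<m\le M$ and $N/2<n\le N$.

Put $\eta=\epsilon/(10k)$ and $H=x^{\eta-1}QMN$. Since $Q^2\ge x$, the first condition in (4.1) gives $(QN/x)^{k-1}\le x^{-\epsilon}$. Consequently

$$
H\le M\qquad\text{and}\qquad N\le Q.\tag{4.2}
$$

By the rapid decay of $\widehat w$, the terms with $|h|>H$ in (2.1) contribute $O(1)$ altogether. So we may suppose that $H\ge1$.

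To separate $n$ and $q$ from $h$ and $m$, we write

$$
\frac x{qmn}\widehat w\Big(\frac{hx}{qmn}\Big)=\frac1m\int w\Big(\frac{sqn}x\Big)e\Big(-\frac{sh}m\Big)ds.
$$

The integrand vanishes unless $|s|\ll x/(QN)$. Apart from the $O(1)$ above, the sum in the proposition is thus

$$
\ll\frac x{QMN}\ \sup_{s,\pm}\ \sum_{Q<q\le2Q}\ \max_{(a,q)=1}\ \sum_{\substack{n\le N\\(n,q)=1}}|G_s^\pm(\pm a\overline n,q)|.\tag{4.3}
$$

Here $G_s^\pm$ is the sum in Theorem 4.1 with $c(h,m)=\frac M{2m}\alpha_me(\mp sh/m)$.

By (4.2), the residues $a\overline n$ are distinct modulo $q$, whichever $a$ is chosen. We may therefore apply Hölder's inequality over the at most $2QN$ pairs $(q,n)$, and then extend to all reduced residues. By Theorem 4.1, the quantity (4.3) is

$$
\begin{aligned}
&\ll\frac x{QMN}(QN)^{1-1/(2k)}\Big(x^\eta(Q^2+HM^{2k-1})(HM)^k\Big)^{1/(2k)}\\
&\ll x^{1+\eta}\Big(\frac{Q^{k+1}N^{k-1}}{x^k}+\frac{(QM^2N)^k}{x^{k+1}}\Big)^{1/(2k)}.
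\end{aligned}
$$

By (4.1) this is $\ll x^{1+\eta-\epsilon/(2k)}=x^{1-2\epsilon/(5k)}$, and the proposition follows. $\square$

## 5. Proof of Theorem 1

Let $\eta>0$ be small in terms of $\epsilon$, and put $\theta'=\theta+\eta$. Choose $k\ge2$ with $1-\frac1k\le\theta'<1-\frac1{k+1}$, so that $k\le2/\epsilon$. Set

$$
\nu=\frac{k-(k+1)\theta'}{k-1},\qquad \kappa=\frac12\Big(1+\frac1k-\theta'-\nu\Big),
$$

and take $M=x^\kappa$ and $N=x^{\nu+\eta/2}$.

We have $0<\nu\le1/k$ and $\kappa\ge(1-\theta')/2$, so $M,N\ge x^{\eta/2}$. Direct substitution shows that (4.1) holds with $\eta/2$ in place of $\epsilon$. Moreover $\kappa+\nu=\ell(\theta')$, so $D=MN$ satisfies

$$
x^{\ell(\theta)-2\eta}\le D\le x^{3/4}.
$$

Take $w\ge1$ on $[0,1]$ with $\widehat w(0)\le1+\eta$, and let $z=\sqrt D$. Since $z<q$, at most one prime below $z$ lies in the class $a$. Lemma 2.3, with $\eta/2$ in place of $\eta$, gives

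$$
\pi(x;q,a)\le1+S_1(z)\le\frac{(2+O(\eta))x}{\varphi(q)\log D}+R_1^+.\tag{5.1}
$$

The coefficients in $R_1^+$ are independent of $q$ and $a$. So Proposition 4.2 provides a $\delta>0$, depending only on $\epsilon$, for which

$$
\sum_{Q<q\le2Q}\ \max_{(a,q)=1}|R_1^+|\ll x^{1-2\delta}.
$$

Hence $\max_a|R_1^+|\le x^{1-\delta}/Q$ for all but $O(Qx^{-\delta})$ of the moduli. For these moduli the remainder in (5.1) is negligible, and Theorem 1 follows on taking $\eta$ small enough. $\square$

## 6. Small almost-primes: Proof of Theorem 2

It is enough to treat $Q<q\le2Q$ with $Q$ large. Put

$$
x=Q^{12/7},\qquad z=x^{7/48},\qquad y=x^{11/24}.
$$

Take a nonzero $w$ supported in $[\frac12,1]$ with $0\le w\le1$, and write $Y=\widehat w(0)x/(\varphi(q)\log x)$. We use Richert's weights [18], in the form

$$
W=S_1(z)-\frac{11}9\sum_{\substack{z\le p<y\\ p\nmid q}}\Big(1-\frac{\log p}{\log y}\Big)S_p(z).
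$$

**Lemma 6.1.** *The class $a \pmod q$ contains at least $W-O(x^{1/3+\epsilon})$ integers $n\le x$ with at most two prime factors.*

*Proof.* Each $n$ is counted in $W$ with weight at most $1$. Suppose that $n\le x$ has no prime factor below $z$, and is not divisible by $p^2$ for any $z\le p<y$. Let $\Omega(n)$ be the number of its prime factors, with multiplicity. Then

$$
\sum_{\substack{z\le p<y\\p\mid n}}\Big(1-\frac{\log p}{\log y}\Big)\ge\Omega(n)-\frac{\log n}{\log y}\ge\Omega(n)-\frac{24}{11}.
$$

If $\Omega(n)\ge3$ this is at least $\frac9{11}$, so the weight of $n$ is not positive.

It remains to count the integers $n=mp^2\le x$ in the class $a$ with $z\le p<y$. Those with $p\le x^{1/3}$ number $\ll x/(qz)+x^{1/3}\ll x^{1/3}$. If $p>x^{1/3}$ then $m<x^{1/3}$. For each such $m$ the congruence $p^2\equiv a\overline m\pmod q$ has $O(q^\epsilon)$ solutions with $p<y$, because $y<q$. $\square$

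Define $L(u)=\min(\frac7{12}-u,\ \frac{11}{12}-2u)$ and

$$
I=\int_{7/48}^{11/24}\Big(1-\frac{24u}{11}\Big)\frac{du}{uL(u)}.
$$

**Lemma 6.2.** *For each sufficiently small $\eta>0$ there is a $\delta>0$ such that, for all but $O_\eta(Q^{1-\delta})$ moduli $q\in(Q,2Q]$ and all $(a,q)=1$,*

$$
W\ge2Y\Big(\frac{12}7\log3-\frac{11}9I-O(\sqrt\eta)\Big).
$$

*Proof.* We shall use Proposition 4.2 with $k=2$ and $\epsilon=\eta$. As $Q=x^{7/12}$, the conditions (4.1) read

$$
N\le x^{1/4-\eta}\qquad\text{and}\qquad M^2N\le x^{11/12-\eta}.\tag{6.1}
$$

For $S_1(z)$, apply Lemma 2.3 with $M=x^{1/3-\eta}$ and $N=x^{1/4-\eta}$, which satisfy (6.1). Here $s=4-O(\eta)$, and so

$$
S_1(z)\ge2Y\Big(\frac{12}7\log3-O(\eta)\Big)+R_1^-.\tag{6.2}
$$

The primes $p>yx^{-\sqrt\eta}$ have weight $O(\sqrt\eta)$, and at most two of them divide any $n\le x$. They contribute $O(\sqrt\eta\,S_1(z))$ to the sum in $W$.

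Divide the remaining primes into blocks $P\le p<2P$, where $P=x^u$ and $\frac7{48}\le u\le\frac{11}{24}-\sqrt\eta$. For such a block choose

$$
(M,N)=\begin{cases}(x^{1/3-u-\eta},\ x^{1/4-\eta})&\text{if }u\le\frac13-2\eta,\\[2pt] (x^\eta,\ x^{11/12-2u-5\eta})&\text{otherwise.}\end{cases}
$$

In both cases $M,N\ge x^\eta$, and the pair $(2PM,N)$ satisfies (6.1) for large $x$. Further, $D=MN$ lies between $x^{L(u)-4\eta}$ and $z^3$.

Put $z'=\min(z,\sqrt D)$, so that $2\le\log D/\log z'\le3$. The function $L$ is decreasing and $L(u)\ge2\sqrt\eta$. Lemma 2.3 therefore gives

$$
S_p(z)\le S_p(z')\le\frac{(2+O(\sqrt\eta))Y}{p\,L(\log p/\log x)}+R_p^+.\tag{6.3}
$$

Multiply (6.3) by $1-\log p/\log y$ and sum over $p$. By Mertens' theorem the main terms total at most $2Y(I+O(\sqrt\eta))$.

In the remainders from a single block, merge $p$ and $m$ into one variable $pm\le2PM$. Its coefficients are bounded, since an integer up to $x$ has at most six prime factors $\ge z$. They are independent of $q$ and $a$, because the condition $p\nmid q$ becomes part of $(pmn,q)=1$.

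Including $R_1^-$, we have $O_\eta(\log x)$ bilinear forms, and Proposition 4.2 applies to each. As in section 5, there is a $\delta>0$ such that, outside a set of $O_\eta(Q^{1-\delta})$ moduli, their absolute values sum to at most $x^{1-\delta}/Q=o(Y)$ for every $a$. Combining this with (6.2) and (6.3) proves the lemma. $\square$

*Proof of Theorem 2.* The two expressions defining $L(u)$ agree at $u=\frac13$. Splitting the integral there and using partial fractions, we find

$$
I=\frac{12}7\log\frac{16}7-\frac{36}{77}\log\frac74+\frac{12}{11}\log\frac{11}8=1.5029\ldots.
$$

Thus $\frac{11}9I<1.837$, whereas $\frac{12}7\log3>1.883$. With $\eta$ small and fixed, Lemma 6.2 gives $W\ge Y/20$ for all $a$, outside the exceptional set of moduli. Since $Y\gg x^{5/12}/\log x$, the error term in Lemma 6.1 is negligible, and the theorem follows. $\square$

## 7. Large prime factors of polynomial values at primes

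Let $g\in\mathbb Z[t]$ be irreducible of degree $d\ge3$. The primes $p$ with $q\mid g(p)$ lie in classes that vary with $q$, so estimates for a fixed residue do not apply. Theorem 1 does apply, and we insert it into Chebyshev's method, which Nath and Jha [17] used for this problem. Define $c_d\in(\frac12,1)$ by

$$
\int_{1/2}^{c_d}\frac{2\,d\theta}{\ell(\theta)}=d-\frac12.
$$

**Theorem 3.** *If $\frac12<c<c_d$ and $x$ is large, then $g(p)$ has a prime factor exceeding $x^c$ for $\gg_{g,c}x/\log x$ primes $p\le x$.*

For example $c_3=0.8870\ldots$. The constants of [12] and [15] in place of $2/\ell(\theta)$ would give $0.863\ldots$.

*Proof.* Let $\varrho(m)$ be the number of roots of $g$ modulo $m$, and let $A(m)$ count the primes $p\le x$ with $m\mid g(p)$. In this proof $q$ denotes a prime. The function $\varrho$ is bounded on prime powers, and $\sum_{q\le t}\varrho(q)(\log q)/q=\log t+O(1)$ by the prime ideal theorem. We start from

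$$
\sum_m\Lambda(m)A(m)=\sum_{p\le x}\log|g(p)|=(d+o(1))x.\tag{7.1}
$$

Fix a small $\epsilon>0$. By the Bombieri–Vinogradov theorem, the primes $q\le x^{1/2-\epsilon}$ contribute at most $(\frac12+o(1))x$. By the classical Brun–Titchmarsh inequality, those in $(x^{1/2-\epsilon},x^{1/2}]$ contribute $O(\epsilon x)$.

For $x^{1/2}<q\le x^c$ we use Theorem 1 in dyadic ranges, and the trivial bound $A(q)\ll x/q$ for the exceptional moduli. By partial summation these primes contribute at most

$$
x\Big(\int_{1/2}^c\frac{2\,d\theta}{\ell(\theta)}+O(\epsilon)\Big).
$$

Now consider $m=q^j$ with $j\ge2$ and $q\le x^c$. If $m\le x^{1/2}$ then $A(m)\ll x/(m\log x)$, and otherwise $A(m)\ll x/m+1$. Only $m\ll x^d$ occur, so these terms contribute $o(x)$.

Since $c<c_d$, we may choose $\epsilon$ so small that the powers of primes $q>x^c$ must contribute $\gg x$ to (7.1). A single $p$ accounts for $O(\log x)$ of this, and the theorem follows. $\square$
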